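\documentclass[11pt,reqno]{amsart}
\usepackage[text={6.1in,9in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{setting}{Setting and notation}
\numberwithin{equation}{section}

\newcommand*\strong[1]{\textbf{\textit{#1}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\epsi}{\varepsilon}

\begin{document}
\title{Kolmogorov complexity and thickness of knotted manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komendarczyk, Koytcheff and Manin asked how the thickness of an embedded manifold is related to the invariants of its isotopy class. For Milnor invariants of spherical links they found a polynomial and an exponential regime. We show that general manifolds have a third regime, which is not computable. For each odd $n\geq5$ we construct a closed $n$-manifold whose embeddings in $S^{2n}$ are classified by a vector $x\in\ZZ^2$, and we determine the optimal thickness of every isotopy class up to a constant factor. It is $(1+K(x)+\log\gcd x)^{-1/2n}$, where $K$ is Kolmogorov complexity. The same formula holds for linking numbers in every codimension at least $3$, so these can grow like the busy beaver function of the inverse thickness. We also prove sharp bounds valid for all manifolds, and show that a nonzero Gromov norm forces polynomial growth.
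\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The \strong{thickness} of a closed submanifold of the unit sphere $S^m$ is its normal injectivity radius. Komendarczyk, Koytcheff and Manin \cite{KKM} list three basic questions about it. The second, which motivates their paper, is this: given a manifold $M$, what do the invariants of an isotopy class of embeddings of $M$ say about the greatest thickness available in that class?

They treat disjoint unions of spheres and leave general manifolds open. In a spherical link of thickness $\tau$, linking numbers are $O(\tau^{-(m+1)})$, and higher Milnor invariants are at most polynomial or exponential in $\tau^{-1}$, according to the dimensions of the components. It is reasonable to expect a similar picture for every $M$ of codimension at least $3$. There the complement is simply connected, and the classical invariants are homological.

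We show that this expectation fails as badly as possible, already in the first dimension in which a connected manifold can knot. For the manifolds we construct, isotopy classes are told apart by an easily computed pair of integers, and the question above has a complete answer. That answer is not a computable function of the two integers.

Logic has entered quantitative embedding theory before. Nabutovsky \cite{Nab1} and Nabutovsky--Weinberger \cite{NW} showed that isotopies in codimensions $1$ and $2$ can be uncomputably thin. Freedman and Krushkal \cite[\S2]{FK} showed the same for embeddings of complexes of low codimension, and Manin and Weinberger \cite{MW} proved that embeddability is undecidable for certain classes of manifolds. In those results the topological problem is itself undecidable. Here the manifold is fixed, the classification is effective, and only the geometry is uncomputable.

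\subsection{The Whitney invariant and the linking class}\label{S:invariants}
Everything is smooth, and $M$ is a closed connected oriented $n$-manifold. We identify $S^m$ with $\RR^m\cup\{\infty\}$ and study two problems in parallel.

\emph{Knots.} Let $n\geq5$ be odd and $m=2n$. By Haefliger and Hirsch \cite{HH} there is an embedding $f_0:M\to\RR^{2n-1}\subset\RR^{2n}$; fix one. For an embedding $f:M\to\RR^{2n}$, the closure of the double point set of a generic homotopy from $f_0$ to $f$ is an oriented $1$-cycle in $M\times[0,1]$. Its class is the \strong{Whitney invariant} $W(f)\in H_1(M;\ZZ)$. The Haefliger--Hirsch theorem says that $W$ is a bijection from the set of isotopy classes of embeddings $M\to S^{2n}$ to $H_1(M;\ZZ)$; see \cite{HH} and \cite[\S2]{Sko}.

\emph{Links.} Let $n\geq4$ and $m\geq n+3$, and suppose $M$ embeds in $S^m$. For an embedding $f:M\sqcup S^{m-n}\to S^m$, the Alexander dual of the sphere restricts to a class in $H^{n-1}(M;\ZZ)$. Its Poincar\'e dual is the \strong{linking class} $\lambda(f)\in H_1(M;\ZZ)$. It records the linking numbers of the sphere with the $(n-1)$-cycles of $M$.

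\begin{setting}
In either problem, for $x\in H_1(M;\ZZ)$, let $\tau(x)$ be the supremum of the thicknesses of embeddings with invariant $x$. Fix a basis of $H_1(M;\ZZ)/\text{torsion}$, so that $x$ has a vector of integer coordinates. We write $|x|$ for the largest absolute value of a coordinate, and $d(x)$ for the greatest common divisor of the coordinates, with $d(x)=1$ if they all vanish. We write $K(x)$ for the \strong{Kolmogorov complexity} of the vector, that is, the length of the shortest binary program that prints it on a fixed optimal machine \cite{LV}. Constants, including those implicit in $\lesssim$ and $\asymp$, may depend on $M$, $m$ and these choices, but never on $x$ or on the thickness.
\end{setting}

\subsection{Main results and open questions}
For each $n\geq4$ we construct a closed connected hypersurface $M_n\subset\RR^{n+1}$ with $H_1(M_n;\ZZ)\cong\ZZ^2$. Our main theorem gives the optimal thickness of every knotted copy of it in $S^{2n}$.

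\begin{thmA}\label{knots}
Let $n\geq5$ be odd. For every $x\in\ZZ^2$, the isotopy class of embeddings $M_n\to S^{2n}$ with Whitney invariant $x$ satisfies
\[\tau(x)^{-2n}\asymp 1+K(x)+\log d(x).\]
\end{thmA}

For links the same phenomenon occurs in every codimension at least $3$, beginning with a $4$-manifold and a $3$-sphere in $S^7$.

\begin{thmA}\label{links}
Let $n\geq4$ and $m\geq n+3$. For every $x\in\ZZ^2$, the links $M_n\sqcup S^{m-n}\to S^m$ with linking class $x$ satisfy
\[\tau(x)^{-m}\asymp 1+K(x)+\log d(x).\]
\end{thmA}

Let $B(N)$ be the largest integer of Kolmogorov complexity at most $N$. This is a form of the busy beaver function, and it eventually exceeds every computable function.

\begin{cor}\label{cor:BB}
In the situation of either theorem:
\begin{enumerate}[(i)]
\item For small $\tau$, the largest value of $|x|$ among embeddings of thickness at least $\tau$ lies between $B(c\tau^{-m})$ and $B(C\tau^{-m})$, for some constants $c,C>0$.
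\item We have $\tau(x)\to0$ as $|x|\to\infty$. Nevertheless, every computable function $F:\ZZ^2\to\ZZ$ with $F(x)\leq\tau(x)^{-1}$ is bounded on the primitive vectors.
\end{enumerate}
\end{cor}

Thus the estimates of \cite{KKM} have no analogue for general manifolds, whichever computable function is put in place of the exponential. The next theorem says what does hold in general. Since thickness depends only on the image of an embedding, we put $K_M(x)=\min_\ph K(\ph_*x)$, where $\ph$ ranges over the diffeomorphisms of $M$.

\begin{thmA}\label{general}
For every $M$, in both the knot and the link problem,
\[1+K_M(x)+\log d(x)\ \lesssim\ \tau(x)^{-m}\ \lesssim\ \log(2+|x|).\]
\end{thmA}

Theorems \ref{knots} and \ref{links} say that $M_n$ attains the left-hand bound for all $x$ simultaneously. If $b_1(M)=1$ the two bounds agree, so Theorem \ref{general} determines the optimal thickness for all such manifolds, including Hudson's knotted tori $S^1\times S^{n-1}\to S^{2n}$ \cite{Hud}.

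The polynomial regime also has a general form. A link $f:M\sqcup S^q\to S^m$ with $j=m-q-1$ between $1$ and $n$ has a linking class $\lambda(f)\in H_{n-j}(M)$, defined as above. Write $\lVert\cdot\rVert_1$ for Gromov's simplicial seminorm \cite{Gro}.

\begin{thmA}\label{gromov}
If such a link has thickness $\tau$, then $\lVert\lambda(f)\rVert_1\leq C(m)\tau^{-(m+1)}$. In particular, if $M$ is negatively curved and $n-j\geq2$, the linking numbers of the sphere with a fixed basis of $j$-cycles are $O(\tau^{-(m+1)})$.

The exponent is optimal: if $m\geq2n+1$ and $y\in H_{n-j}(M)$ is represented by a submanifold with trivial normal bundle, then for each integer $R\geq1$ there is a link of thickness $\gtrsim R^{-1}$ with linking class $R^{m+1}y$.
\end{thmA}

The case $j=n$ is the known bound on linking numbers \cite{FK,KKM}. Gromov and Guth \cite{GG} used simplicial volume in a related way to constrain thick embeddings.

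Several tools below are borrowed. Doubling telescopes come from \cite[\S4]{FK}, and the device of folding one along a space-filling tube from \cite[\S2.2]{KKM}. That cyclic subgroups of finitely presented groups can be distorted almost at will is known from work of Olshanskii \cite{Ols}; we need only a simple instance. Lemma \ref{lem:Markov} is Markov's stabilization argument \cite{Mar}. The algebraic approximation in \S\ref{S:K} follows Nabutovsky \cite{Nab1}, who also brought Kolmogorov complexity into geometry \cite{Nab2}. For its relation to lengths of presentations see \cite{KS}, and for distortion of homotopy invariants caused by the fundamental group see \cite{Man}.

The new idea is to hide a \emph{basis} of homology. The fundamental group of $M_n$ singles out a basis of $H_1$, up to signs and order, and yet it has short presentations in which that basis is enormous. So a thick copy of $M_n$ can have an invariant that looks small, while every identification of the copy with $M_n$ makes the invariant huge.

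We do not determine $\tau(x)$ for every manifold, and we do not know which behaviors between the two bounds of Theorem \ref{general} occur. Our methods also leave open whether all rational isotopy invariants of a simply connected manifold of codimension at least $3$ are, after reparametrization, at most exponential in $\tau^{-m}$.

\subsection{Structure of the paper}
The constructions come first. In \S\ref{S:blocks} we build thick embeddings from finitely many standard pieces and prove the right-hand inequality of Theorem \ref{general}. The group is constructed in \S\ref{S:group}, and $M_n$ with its thick embeddings in \S\ref{S:manifold}. In \S\ref{S:bounds} we bound invariants in terms of thickness and finish the proofs of Theorems \ref{knots}--\ref{general} and Corollary \ref{cor:BB}. Theorem \ref{gromov} is proved in \S\ref{S:gromov}, which can be read on its own.

\section{Thick embeddings with large invariants}\label{S:blocks}

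\subsection{Chains of blocks}
Write $\RR^m=\RR^{m-1}\times\RR$ and call the last coordinate $t$. A \strong{block} is a compact submanifold of $\RR^{m-1}\times[0,1]$, with boundary in the two bounding hyperplanes, which near each of them is a product with an interval. Its components may have different dimensions. A \strong{chain} of length $\ell$ is a closed submanifold of $\RR^{m-1}\times(0,\ell)$ whose intersection with each slab $\{i\leq t\leq i+1\}$ is a vertical translate of a block.

\begin{lem}\label{lem:fold}
For each finite set of blocks there is $c>0$ such that every chain of length $\ell$ made from these blocks is isotopic in $S^m$ to a submanifold of thickness at least $c\ell^{-1/m}$.
\end{lem}
\begin{proof}
Shrink the first $m-1$ coordinates so that all the blocks lie in the interior of $D\times\RR$, where $D$ is the ball of radius $1/10$. For each ordered pair of distinct facets of the unit $m$-cube, fix an embedding of $D\times[0,1]$ in the cube that runs from the center of the first facet to the center of the second and otherwise avoids the boundary. We require it to be, near each end, an isometry taking coordinate directions to coordinate directions.

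Let $R=\lceil\ell^{1/m}\rceil$, and list the unit cubes of $[0,R]^m$ so that consecutive cubes share a facet. After precomposition with signed permutations of the coordinates of $D$, the fixed embeddings fit together into an orientation-preserving embedding $D\times[0,\ell]\to[0,R]^m$. Its domain is convex, so it is isotopic to the inclusion.

Up to translation, the image of the chain meets each $3\times\dots\times3$ group of cubes in one of finitely many ways. Its thickness in $\RR^m$ is therefore bounded below, independently of the chain. Now scale by $R^{-1}$ and apply a fixed chart $\RR^m\to S^m$. On a bounded set, the chart changes small thicknesses by a bounded factor \cite[Theorem 4.19]{Fed}.
\end{proof}

\subsection{Exponential construction}
Assume $n\geq4$ and $m\geq n+3$. Use coordinates
\[(u,v,w,t)\in\RR^2\times\RR^{n-2}\times\RR^{m-n-1}\times\RR.\]
Fix a smooth function $h$ with $h=0$ on $[0,\frac14]$, $h'>0$ on $(\frac14,1]$, and $h(\frac12)=1$. The \strong{cap} is the block
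\[\Omega=\{(|u|-2)^2+|v|^2+h(t)=1,\ w=0\}\cong S^1\times D^{n-1}.\]
Its \strong{core} is the generator of $H_1(\Omega)$ that goes counterclockwise in the $u$-plane.

\begin{lem}\label{lem:finger}
Let $X$ be a connected orientable $n$-dimensional block that misses $\{t=1\}$, and let $\gamma_1,\dots,\gamma_\nu\in H_1(X)$. There is an ambient isotopy, compactly supported in $\{t>0\}$, after which the part of $X$ in $\{t\leq1\}$ is a block and the part in $\{t\geq1\}$ consists of $\nu$ translates of $\Omega$ with cores $\gamma_1,\dots,\gamma_\nu$. These translates can be taken arbitrarily far apart.
\end{lem}
\begin{proof}
Represent the $\gamma_i$ by disjoint circles in the interior of $X$. At the base of the $i$th intended cap lies a copy in $\{t=1\}$ of the solid torus $\{(|u|-2)^2+|v|^2\leq1,\ w=0\}$. Join its central circle to the $i$th circle in $X$ by an annulus in $\{0<t\leq1\}$ which is vertical at the top and normal to $X$ at the bottom. As $m\geq n+3\geq7$, general position makes the annuli embedded, pairwise disjoint, and disjoint from $X$ except at their lower boundaries.

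Each boundary circle of an annulus carries a normal $(n-1)$-frame, coming from $X$ or from the solid torus. The Stiefel manifold of $(n-1)$-frames in $\RR^{m-2}$ is simply connected, so these frames extend to a frame normal to the annulus. Thickening along it gives a copy of $S^1\times D^{n-1}\times[0,1]$ which meets $X$ in its bottom face and has the solid torus as its top face. Push $X$ across this region, and then across the region between the solid torus and the cap.
\end{proof}

\begin{lem}\label{lem:telescope}
There are a block $E$, both of whose ends equal $\partial\Omega$, and an $(m-n)$-sphere $S\subset\{0<t<1\}$ disjoint from $E$, with the following properties.
\begin{enumerate}[(a)]
\item An isotopy compactly supported in $\{t>0\}$ carries $\Omega$ to the union of $E$ and a cap placed on top of it. The core of the new cap is twice the core $\gamma$ of the old one.
\item The sphere $S$ bounds a disk in $\{0<t<1\}$ that meets $E$ transversely in one circle, which represents $\gamma$.
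\end{enumerate}
\end{lem}
\begin{proof}
For (a), apply Lemma \ref{lem:finger} to $\Omega$ and $2\gamma$. For (b), choose $\epsi$ so that $E$ is a product over $[0,2\epsi]$. The disk $\{|u|^2+|w|^2\leq4,\ v=0,\ t=\epsi\}$ meets $E$ transversely in the circle $\{|u|=1,\ w=0\}$.
\end{proof}

We say that a chain \strong{ends in caps} if its last block consists of translates of $\Omega$, far enough apart that Lemma \ref{lem:telescope} can be applied to them independently.

\begin{prop}\label{prop:binary}
Fix a finite set of blocks. Suppose the image of an embedding $f$ of $M$ is a chain of length $\ell$, made from these blocks, that ends in caps with cores $\gamma_1,\dots,\gamma_\nu$. Let $x=\sum k_i\gamma_i$, where $0\leq k_i<2^b$ and $b\geq1$. Then there is a link with linking class $x$ and thickness at least $c(\ell+b)^{-1/m}$. In the knot problem there is also a knot with Whitney invariant $W(f)+x$ and the same bound on thickness. Here $c>0$ depends only on the set of blocks.
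\end{prop}
\begin{proof}
Replace each cap by $b$ copies of $E$, numbered $0,\dots,b-1$, followed by a cap. By Lemma \ref{lem:telescope} this changes $f$ by an isotopy, and the copy of $S$ in the $j$th copy of $E$ in the $i$th column can be oriented to have linking class $2^j\gamma_i$. Keep this sphere exactly when the $j$th binary digit of $k_i$ is $1$.

Beside the new blocks, and far from them, place a vertical cylinder $S^{m-n-1}\times I$ with its ends closed off by disks. This sphere has linking class $0$. Join each of the kept spheres to it by a tube that respects orientations, avoids $M$, and stays within its own slab. The connected sum is a sphere $\Sigma$ with linking class $x$. In each slab only finitely many patterns of spheres and orientations occur, and we fix the tubes once for each pattern. The link is then a chain of length $\ell+b$ made from a fixed finite set of blocks, and Lemma \ref{lem:fold} applies.

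In the knot problem $\dim\Sigma=n$, and we follow Hudson's construction \cite{Hud,Sko}. Join $M$ to $\Sigma$ by one more tube, in the last block. This gives an embedding $f'$ of $M$ which agrees with $f$ outside a ball $D\subset M$, and whose image is again a chain. Compute $W(f')-W(f)$ using a homotopy supported in $D$. If $D'$ is a slightly larger ball, then $H_1(M)\cong H_1(M,D')$, so only double points outside $D'$ count. They form the intersection of $f(M\setminus D')$ with the singular chain swept out by $D$. The boundary of that singular chain is homologous to $\Sigma$ in the complement of $f(M\setminus D')$. Hence $W(f')-W(f)=\pm x$. Reversing the orientation of $\Sigma$ if necessary, we obtain the sign $+$.
\end{proof}

\begin{proof}[Proof of the right-hand inequality in Theorem \ref{general}]
Choose $\gamma_1,\dots,\gamma_\nu$ so that every $x\in H_1(M)$ can be written as $\sum k_i\gamma_i$ with $0\leq k_i\leq1+|x|$. For example, take lifts of the basis, their negatives, and all torsion elements. Place a fixed embedding of $M$ in $\{0<t<1\}$, using $f_0$ in the knot problem. Lemma \ref{lem:finger} turns it into a chain of length $2$ that ends in caps with these cores. Apply Proposition \ref{prop:binary} with $b=\lceil\log_2(2+|x|)\rceil$.
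\end{proof}

\section{A group with many short presentations}\label{S:group}

\subsection{A distorted element}
\begin{lem}\label{lem:Q}
There are a finitely presented perfect group $Q$ and an element $a\in Q$ such that $a^k$ is central only for $k=0$, and $a^k$ has word length $O(1+K(k))$ for every $k\in\ZZ$.
\end{lem}
\begin{proof}
Let $U$ be the partial computable function from binary strings to $\ZZ$ that defines $K$. In the free group $F$ on $a,e,s_0,s_1$, associate with a string $p=p_1\cdots p_l$ the element
\[e_p=(s_{p_1}\cdots s_{p_l})\,e\,(s_{p_1}\cdots s_{p_l})^{-1}.\]
The $e_p$ freely generate a subgroup, since they belong to the Schreier basis of the normal closure of $e$. As $p$ ranges over the domain of $U$, the elements $e_pa^{U(p)}$ also freely generate a subgroup, since killing $a$ sends them to the $e_p$. So
\[H=\langle F,z\mid ze_pz^{-1}=e_pa^{U(p)}\text{ whenever $U(p)$ is defined}\rangle\]
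is an HNN extension, and contains $F$. In $H$, the element $a^{U(p)}=e_p^{-1}ze_pz^{-1}$ has length at most $4l+4$.

The relations of $H$ are recursively enumerable. Higman's theorem \cite{Hig} states that every finitely generated group with this property embeds in a finitely presented group $Q_0$. After replacing $Q_0$ by $Q_0*\ZZ$, we can assume it is generated by finitely many elements of infinite order. For each of them, amalgamate a copy of $SL_3(\ZZ)$, identifying the generator with an elementary matrix. The resulting group $Q$ is finitely presented, contains $H$, and is generated by perfect subgroups. The inclusion $H\to Q$ increases word lengths by at most a constant factor. Finally, $a^k$ does not commute with $e$ for $k\neq0$.
\end{proof}

\subsection{The group and its homology}
Let $Q'$ be a second copy of $Q$, and let $\Pi=Q*Q'$. Let $\alpha$ be the automorphism of $\Pi$ that is conjugation by $a$ on $Q$ and the identity on $Q'$. Define
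\[\Gamma=\Pi\rtimes_\alpha\ZZ,\qquad G=\Gamma\times\Gamma=(\Pi\times\Pi)\rtimes\ZZ^2.\]
Since $\Pi$ is perfect, it is the commutator subgroup of $\Gamma$, and $H_1(G)=\ZZ^2$. The next two lemmas say that the standard basis of $H_1(G)$ is canonical, and that short presentations need not reveal it.

\begin{lem}\label{lem:rigid}
Every automorphism of $G$ acts on $\ZZ^2$ by a signed permutation matrix.
\end{lem}
\begin{proof}
Suppose $\alpha^k$ is conjugation by $g\in\Pi$. Then $g$ normalizes both free factors, so $g\in Q\cap Q'=1$. Thus $a^k$ is central in $Q$, and $k=0$. It follows that $\Pi$ has trivial centralizer in $\Gamma$.

Next suppose $\Gamma=A_1A_2$, where the subgroups $A_1$ and $A_2$ commute. Then $\Pi=[A_1,A_1][A_2,A_2]$. The intersection of these two factors is central in $\Pi$, hence trivial, so the product is direct. A nontrivial free product is directly indecomposable. Therefore one $A_i$ contains $\Pi$, and the other, which centralizes $\Pi$, is trivial.

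Given an automorphism of $G$, compose it with either projection $G\to\Gamma$, and apply the previous paragraph to the images of the two factors of $G$. Each composition kills one factor, and by injectivity they kill different factors. So the automorphism permutes the factors, each of which has $H_1\cong\ZZ$.
\end{proof}

\begin{lem}\label{lem:short}
There are integers $g$ and $r$ such that, for each primitive $x\in\ZZ^2$, the group $G$ has a presentation with $g$ generators and $r$ relators, of total length $O(1+K(x))$, whose first generator has homology class $x$.
\end{lem}
\begin{proof}
Use the Euclidean algorithm to complete $x=(x_1,x_2)$ to a basis $x,y$ of $\ZZ^2$. The four coordinates $x_j,y_j$ are computable from $x$, so each has complexity at most $K(x)+O(1)$.

Start from a fixed presentation of $\Pi\times\Pi$ on the generators of its four copies of $Q$. Add generators $x$ and $y$, the relator $[x,y]$, and the relations describing their action. For a generator $q$ of $Q$ in the $j$th copy of $\Pi$, these are
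\[xqx^{-1}=a^{x_j}qa^{-x_j},\qquad yqy^{-1}=a^{y_j}qa^{-y_j},\]
with $a$ taken in the same copy. The generators of the two copies of $Q'$ commute with $x$ and $y$. Write each power of $a$ as a short word, using Lemma \ref{lem:Q}.
\end{proof}

\section{From presentations to thick embeddings}\label{S:manifold}

\subsection{One manifold for all the presentations}
Fix $n\geq4$. A \strong{handlebody} for a presentation is a compact spin $(n+1)$-manifold $N$ with one $0$-handle, a $1$-handle for each generator, and a $2$-handle attached along each relator. Turning the handles upside down shows that $\pi_1\partial N\cong\pi_1N$. If there are $g$ generators and $r$ relators, put
\[M(N)=\partial N\mathbin{\#}(g+r)(S^2\times S^{n-2}).\]

\begin{lem}\label{lem:Markov}
Let $N$ and $N'$ be handlebodies for two presentations, each with $g$ generators and $r$ relators, and let $\theta:\pi_1N\to\pi_1N'$ be an isomorphism. Then there is a diffeomorphism $M(N)\to M(N')$ that induces the same map on $H_1$ as $\theta$.
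\end{lem}
\begin{proof}
Call the generators $\xi_i$ and $\xi_i'$. To the boundary connected sum $N\mathbin{\natural}N'$ attach $2g$ further $2$-handles, along the words $\xi_i^{-1}\theta(\xi_i)$ and $(\xi_i')^{-1}\theta^{-1}(\xi_i')$. Frame them so that a fixed spin structure extends. The result is a spin manifold $Z$. Both $\pi_1N$ and $\pi_1N'$ map isomorphically to $\pi_1Z$, compatibly with $\theta$.

The handle along $(\xi_i')^{-1}\theta^{-1}(\xi_i')$ runs once over the $i$th $1$-handle of $N'$ and misses the other $1$-handles of $N'$. So these $g$ handles cancel all the $1$-handles of $N'$, and $Z$ is obtained from $N$ by attaching $g+r$ handles of index $2$. Since $\pi_1\partial N\to\pi_1Z$ is injective, their attaching circles are nullhomotopic in $\partial N$. As $n\geq4$, the circles are isotopic to an unlink in a ball. Each handle therefore adds a boundary summand which is a $D^{n-1}$-bundle over $S^2$, and the bundle is trivial because $Z$ is spin. Hence $\partial Z\cong M(N)$. By symmetry $\partial Z\cong M(N')$. Both identifications respect the maps to $H_1(Z)$.
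\end{proof}

It matters that the number of stabilizations is independent of $\theta$, which in our application will be uncomputably complicated.

\subsection{Spelling out the relators}
\begin{lem}\label{lem:spell}
Fix $g$, $r$, $n\geq4$ and $m\geq n+3$. There is a finite set of blocks with the following property. Every presentation with $g$ generators and $r$ relators of total length $\ell$ has a handlebody $N$ such that $M(N)$ is realized by a chain of length $\ell+3$ made from these blocks. The chain is isotopic to a hypersurface in $\RR^{n+1}\subset\RR^m$, and it ends in one cap, whose core is the class of the first generator.
\end{lem}
\begin{proof}
Let $H\subset\RR^n$ be a regular neighborhood of a wedge of $g$ circles. Since $n\geq4$, its exterior $X$ is simply connected and $\pi_1\partial H\cong\pi_1H$. Choose $r$ disjoint small half-disks in $X$ with their diameters on $\partial H$, and let $\beta_1,\dots,\beta_r$ be their bounding semicircles. Let $H'$ be $H$ with $1$-handles attached along the $\beta_i$. Let $H''\supset H'$ be the union of $H$ with neighborhoods of the half-disks, so that $H''\cong H$. Corners are rounded throughout.

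For each $i\leq r$ and each letter (a generator or its inverse) we construct a block. Drag the terminal point of $\beta_i$ around a loop in $\partial H$ representing the letter, keeping its initial point and the other arcs fixed. We obtain a new arc with the same ends as $\beta_i$. The complement in $X$ of the other arcs is simply connected and has dimension at least $4$, so the new arc can be isotoped back to $\beta_i$ there, with its ends fixed. By isotopy extension and uniqueness of tubular neighborhoods, this whole motion extends to an isotopy of $\RR^n$ that preserves $H$ at all times and finally returns $H'$ to itself. Make it stationary near its ends. The trace of $\partial H'$ in $\RR^n\times[0,1]$ is the desired block.

Given a presentation, stack the traces of $H'$ that spell the first relator with $\beta_1$, then the second with $\beta_2$, and so on. At each end of the stack add a short product $H'\times I$ followed by a short product $H''\times I$. Call the result $N\subset\RR^{n+1}$.

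The union of the vertical cylinder on $H$ with the two copies of $H''\times I$ is diffeomorphic to $H\times I$, which has one $0$-handle and $g$ $1$-handles. The trace of the $i$th handle of $H'$ is a copy of $(D^1\times I)\times D^{n-1}$, attached to this union along $\partial(D^1\times I)\times D^{n-1}$. It is thus a $2$-handle. Its attaching circle goes up along the moving end of $\beta_i$ and down along the fixed end, so it spells the $i$th relator. Being a domain in $\RR^{n+1}$, the manifold $N$ is spin. So $N$ is a handlebody for the presentation.

Now $\partial N$ is a chain of length $\ell+2$, whose first and last blocks do not depend on the presentation. In the first block, take the connected sum with $g+r$ standard hypersurfaces $S^2\times S^{n-2}\subset\RR^{n+1}$. The last block is connected and contains a copy of $H''$, so it carries the first generator. Include $\RR^n$ in $\RR^{m-1}$ and apply Lemma \ref{lem:finger} to this block, once and for all.
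\end{proof}

\subsection{Kolmogorov construction}
Define $M_n$ to be the hypersurface that Lemma \ref{lem:spell} produces from the presentation of Lemma \ref{lem:short} for the vector $(1,0)$. Then $\pi_1M_n=G$ and $H_1(M_n)=\ZZ^2$.

\begin{prop}\label{prop:upper}
For $M=M_n$, in both problems, $\tau(x)^{-m}\lesssim1+K(x)+\log d(x)$.
\end{prop}
\begin{proof}
We may assume $x\neq0$. Write $x=d(x)x_0$. Then $x_0$ is primitive and $K(x_0)\leq K(x)+O(1)$. Apply Lemma \ref{lem:spell} to the presentation of Lemma \ref{lem:short} for $x_0$. We obtain a chain of length $O(1+K(x))$, made from a finite set of blocks independent of $x$. By Lemma \ref{lem:Markov} it is the image of an embedding $f$ of $M_n$ under which the core of the cap corresponds to $x_0$.

In the knot problem we claim that $W(f)=0$. A reflection $\sigma$ in $\RR^{2n-1}$ fixes $f_0$ and reverses the orientation of the double point cycle of a homotopy. So, for every embedding $f'$,
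\begin{equation}\label{eq:mirror}
W(\sigma f')=-W(f').
\end{equation}
Our $f$ is isotopic to an embedding in $\RR^{n+1}\subset\RR^{2n-1}$. Hence $2W(f)=0$, and the claim follows because $H_1(M_n)$ is torsion-free.

Now apply Proposition \ref{prop:binary} with $\nu=1$ and $k_1=d(x)$.
\end{proof}

\section{Upper bounds on invariants}\label{S:bounds}

In this section $M$ is arbitrary, and $f$ is a knot or link with invariant $x$ and thickness at least $\tau$. Thickness in $S^m$ never exceeds $\pi/2$, so we may assume $\tau\leq\frac12$ at the cost of a constant. We will show that
\begin{equation}\label{eq:lower}
\log d(x)\lesssim\tau^{-m}\qquad\text{and}\qquad K_M(x)\lesssim\tau^{-m}.
\end{equation}

\subsection{The Gauss map}
Regard $f$ as a map to $\RR^m$, and let
\[\Phi(p,p')=\frac{f(p)-f(p')}{|f(p)-f(p')|}\in S^{m-1}.\]
The domain of $\Phi$ is $M\times S^{m-n}$ for links, and $M\times M$ minus the diagonal for knots. For generic $v\in S^{m-1}$, the closure $Z_v$ of $\Phi^{-1}(v)$ is an oriented curve whose endpoints, if any, lie on the diagonal. With $\pi_1,\pi_2$ the two projections, we have
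\begin{equation}\label{eq:gauss}
\lambda(f)=\pm[\pi_{1*}Z_v],\qquad 2W(f)=\pm[\pi_{1*}Z_v-\pi_{2*}Z_v].
\end{equation}
For the first formula, note that $\pi_1(Z_v)$ is the intersection of $M$ with the half-infinite cylinder in direction $v$ bounded by the sphere. For the second, let $\sigma$ be the reflection in $v^\perp$. All reflections are isotopic, so $2W(f)=W(f)-W(\sigma f)$ by \eqref{eq:mirror}. The straight-line homotopy from $\sigma f$ to $f$ has double points only at its midpoint, along $\pi_1(Z_v)\cup\pi_2(Z_v)$. Interchanging two sheets of odd codimension reverses the orientation of their intersection, which accounts for the minus sign.

In particular, modulo torsion, reparametrizing $f$ replaces $x$ by $\pm\ph_*x$ for a diffeomorphism $\ph$ of $M$.

\subsection{Divisibility}
\begin{lem}\label{lem:length}
The class $2x$ is represented in $f(M)$ by a cycle of length at most $\tau^{-C}$.
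\end{lem}
\begin{proof}
The components of the image have volume $O(\tau^{-m})$. Project stereographically from a point at distance $\tau/2$ from the image. This changes lengths, volumes and thickness by factors polynomial in $\tau$. So we may work in $\RR^m$, with thickness at least $\tau'=\tau^{O(1)}$.

By \eqref{eq:gauss} and the coarea formula, it suffices to bound the integral of the Jacobian $J\Phi$ by a power of $\tau^{-1}$. Put $\rho=|f(p)-f(p')|$. Then $d\Phi(\xi,\xi')$ is $\rho^{-1}$ times the component of $\xi-\xi'$ orthogonal to $\Phi(p,p')$. Hence $J\Phi\leq(2/\rho)^{m-1}$, which is enough where $\rho\geq\tau'/10$.

Smaller values of $\rho$ occur only for knots. In that case the tangent planes at $f(p)$ and $f(p')$ both make an angle $O(\rho/\tau')$ with some $n$-plane containing the chord. So $d\Phi$ differs by $O(1/\tau')$ from a linear map of rank at most $n-1$ and norm $O(1/\rho)$. Thus $J\Phi\lesssim\rho^{1-n}(\tau')^{-n}$. For fixed $p$, the integral of this over $\{\rho<\tau'/10\}$ is $O((\tau')^{1-n})$.
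\end{proof}

\begin{proof}[Proof of the first inequality in \eqref{eq:lower}]
We may assume $x$ is not torsion. Triangulate $S^m$ with $O(\tau^{-m})$ simplices of diameter at most $\tau/2$, each uniformly bilipschitz to a regular simplex of side $\tau$. Let $X$ be the union of the closed simplices that meet $f(M)$. It lies in the tubular neighborhood of $f(M)$, so it retracts to $f(M)$. Hence some rational $1$-cocycle on $X$ is nonzero on $x$.

The cocycles form the kernel of a matrix with $O(\tau^{-m})$ columns, each of whose rows has three entries $\pm1$ and all others $0$. By Cramer's rule and Hadamard's inequality, as in \cite[\S6.1]{KKM}, the kernel is spanned by integer vectors with entries at most $\exp(C\tau^{-m})$ in absolute value. One of these, say $\eta$, has $\eta(x)\neq0$, and then $d(x)\leq|\eta(x)|$. The Whitney form of $\eta$ has norm $O(\tau^{-1}\lVert\eta\rVert_\infty)$. Integrating it over the cycle of Lemma \ref{lem:length} gives $|\eta(x)|\leq\exp(C'\tau^{-m})$.
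\end{proof}

\subsection{Kolmogorov complexity}\label{S:K}
We use the standard fact that a thick submanifold is determined up to isotopy by a coarse picture of it.

\begin{lem}\label{lem:close}
There is $\epsi=\epsi(m)>0$ such that any two closed submanifolds $L,L'\subset S^m$ of thickness at least $\rho$ and Hausdorff distance at most $\epsi\rho$ are isotopic.
\end{lem}
\begin{proof}
In a ball of radius $\sqrt\epsi\rho$ about one of its points, each submanifold is within $O(\epsi\rho)$ of its tangent plane. So the tangent planes at nearby points of $L$ and $L'$ have equal dimension and make an angle $O(\sqrt\epsi)$. The nearest-point projection $L'\to L$ is therefore a local diffeomorphism. Its image is open, closed, and meets every component, so it is onto. Two points with the same image would span a chord of $L'$ of length at most $2\epsi\rho$ that is nearly normal to $L'$, which the thickness forbids. So $L'$ is the graph of a section of the normal disk bundle of $L$.
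\end{proof}

\begin{proof}[Proof of the second inequality in \eqref{eq:lower}]
We may assume $M$ is not a sphere. Realize the domain of $f$, once and for all, as a compact Nash submanifold of a Euclidean space, defined over the real algebraic numbers, and fix a semialgebraic triangulation of it \cite{BCR}. A submanifold of $S^m$ of thickness $\rho$ has reach $\sin\rho$ in $\RR^{m+1}$. Take $\epsi$ in Lemma \ref{lem:close} to be rational, and measure distances in $\RR^{m+1}$.

Let $R=\lceil2/\tau\rceil$ and $\delta=\epsi/10R$, so that the image of $f$ has reach greater than $1/R$. Radial projection of a grid on the boundary of a cube gives a $\delta$-dense set of $O(R^m)$ algebraic points in $S^m$, computable from $R$. Let $A$ consist of those within distance $\delta$ of the image of $f$. The pair $(R,A)$ can be written with $O(\tau^{-m})$ bits.

Consider the following algorithm, with input $(R,A)$. Enumerate the polynomial maps $P$ to $\RR^{m+1}$ with rational coefficients. Stop at the first one for which $f'=P/|P|$ is a well-defined embedding whose image has reach greater than $1/R$ and lies at Hausdorff distance less than $2\delta$ from $A$. These are first-order conditions over the reals, so they are decidable by the Tarski--Seidenberg theorem. The search ends, because $f$ can be $C^2$-approximated by such polynomials and the conditions are $C^2$-open \cite[Theorem 4.19]{Fed}. Next choose a generic algebraic direction $v$. The curve $Z_v$ for $f'$ is semialgebraic, so the homology classes in \eqref{eq:gauss} can be computed. Output the coordinates of the invariant of $f'$.

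By Lemma \ref{lem:close}, the images of $f$ and $f'$ are isotopic. So $f'$ is isotopic to a reparametrization of $f$, and the output is the coordinate vector of $\pm\ph_*x$ for some diffeomorphism $\ph$ of $M$. The algorithm depends only on $M$ and $m$. Hence $K(\ph_*x)\lesssim\tau^{-m}$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorems \ref{knots}, \ref{links} and \ref{general}]
Applying \eqref{eq:lower} to an embedding of thickness at least $\tau(x)/2$ gives the left-hand inequality of Theorem \ref{general}. The right-hand one was proved in \S\ref{S:blocks}. By Lemma \ref{lem:rigid}, diffeomorphisms of $M_n$ act on $H_1$ by signed permutations, so $K_{M_n}(x)\geq K(x)-O(1)$. Theorems \ref{knots} and \ref{links} now follow from Theorem \ref{general} and Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BB}]
(i) If $x$ is realized with thickness at least $\tau$, then $K(|x|)\leq K(x)+O(1)\leq C\tau^{-m}$, so $|x|\leq B(C\tau^{-m})$. Conversely, the primitive vector $(1,B(N))$ has complexity at most $N+O(1)$, so it is realized with thickness $\gtrsim N^{-1/m}$.

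(ii) Only finitely many vectors have complexity below a given bound, so $\tau(x)\to0$. Suppose $F$ is unbounded on primitive vectors. In a fixed enumeration of them, let $x_N$ be the first with $F(x_N)\geq N$. It is computable from $N$, so $K(x_N)\leq\log_2N+O(1)$. Then
\[N\leq\tau(x_N)^{-1}\lesssim(1+\log N)^{1/m},\]
which is false for large $N$.
\end{proof}

\section{The Gromov norm and the polynomial regime}\label{S:gromov}

\begin{proof}[Proof of Theorem \ref{gromov}]
We use two facts from the proof of the linking number bound in \cite[\S6]{KKM}. First, the sphere has a Poincar\'e dual $(j+1)$-form, supported in its $\tau/2$-neighborhood, of norm $O(\tau^{-(j+1)})$, and this form has a primitive $\omega$ on $S^m$ with the same bound. Second, $f(M)$ has a triangulation with $O(\tau^{-m})$ simplices, each uniformly bilipschitz to a regular simplex of side $\tau$; see also \cite{BKW}. The constants depend only on $m$.

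The restriction of $\omega$ to $f(M)$ is closed and Poincar\'e dual to $\pm\lambda(f)$. Its integrals over the $j$-simplices form a cocycle with values $O(\tau^{-1})$. The cap product of this cocycle with the fundamental cycle is a real cycle representing $\pm\lambda(f)$. It is a sum of $O(\tau^{-m})$ simplices with coefficients $O(\tau^{-1})$, which proves the inequality. For a closed negatively curved manifold, $\lVert\cdot\rVert_1$ is a norm on real homology in each degree at least $2$ \cite{Gro}. This gives the statement about linking numbers.

For optimality, start as in \cite[\S2.1]{KKM} with a Hopf link $S^j\sqcup S^q$ and disjoint product neighborhoods $S^j\times I^{q+1}$ and $S^q\times I^{j+1}$. Over grids of mesh $\asymp R^{-1}$ in the two cubes, take $R^{q+1}$ parallel copies of $S^j$ and $R^{j+1}$ parallel copies of $S^q$. In each family, join consecutive copies along a path through the grid by orientation-preserving necks of size $\asymp R^{-1}$. The resulting spheres $\Sigma^j$ and $\Sigma^q$ have linking number $R^{q+j+2}=R^{m+1}$.

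We place the necks in fixed product charts, as rescaled translates of finitely many models, and for $\Sigma^j$ we use models of framed connected sum. Then $\Sigma^j$ has a parametrized tubular neighborhood $\Sigma^j\times D^{q+1}$, of radius $\asymp R^{-1}$, whose geometry is bounded after rescaling by $R$. We can take it to be a standard product over some coordinate disk $D^j\subset\Sigma^j$ of radius $\asymp R^{-1}$.

Let $Y\subset M$ represent $y$ and have trivial normal bundle, and write $M=M_0\cup(D^j\times Y)$. Since $m\geq2n+1$, we can fix an embedding of $Y$ in the interior of $D^{q+1}$, and an embedding $M_0\subset D^j\times D^{q+1}$ which agrees with $D^j\times Y$ near $\partial D^j\times D^{q+1}$ and otherwise lies in the interior. Place a rescaled copy of $M_0$ over the chosen disk in $\Sigma^j$, and a copy of $Y$ in each fiber over the complementary disk. This embeds $M$, and together with $\Sigma^q$ it gives a link of thickness $\gtrsim R^{-1}$. The projection $M\to\Sigma^j$ has $Y$ as a regular fiber. So, for a suitable orientation of $\Sigma^q$, the linking class is $R^{m+1}y$.
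\end{proof}

\end{document}
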